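\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Exp}{\mathrm{Exp}}
\newcommand{\Step}{\mathrm{Step}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\done}{\hfill$\blacksquare$}

\title{Recursive estimation in a Riemannian manifold,\\ with the second-order accuracy of maximum likelihood}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Zhou and Said proved that stochastic gradient descent in the Fisher information metric is asymptotically efficient, provided its iterates never leave a small neighborhood of the true parameter. This paper removes that proviso, and determines how closely a recursive estimator can follow maximum likelihood beyond the first order. First, a safeguarded version of their algorithm is shown to be efficient from any initial guess, with no convexity and only second moments of the score. Second, its mean squared Riemannian error in a smooth $d$-dimensional model is found to be $d/n+\Vert b\Vert^2(\log n)^2/n^2+O(\log n/n^2)$, for an explicit vector $b$. Third, a correction with fixed memory is shown to reduce this to $d/n+O(n^{-2})$. The best earlier remainder for general nonlinear problems appears to be $O(n^{-3/2})$, obtained under strong convexity in Euclidean space. The corrected estimates lie within $O(1/n)$ of the maximum-likelihood estimate, and a large enough fixed memory brings their risk within $\varepsilon/n^2$ of its risk. Finally, no piecewise smooth finite-dimensional recursion can improve this $O(1/n)$ to $o(1/n)$ throughout the model, unless the scores span a finite-dimensional space. The results are worked out for elliptically contoured distributions.
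\end{abstract}

\section{Introduction}\label{sec:intro}
The efficiency of recursive estimation is a classical subject in Euclidean space~\cite{nev}\cite{fabian}\cite{amari98}. On Riemannian manifolds, convergence of the stochastic gradient method is due to Bonnabel~\cite{bonnabel}, and efficiency of its averaged form to Tripuraneni et al.~\cite{flamm}. Zhou and Said~\cite[Proposition 3.5]{zs} showed that no averaging is needed, when the metric is the Fisher information metric and the step size is $1/n$. Their estimates have mean squared error $O(1/n)$, and attain the Cram\'er-Rao bound in distribution. This requires \emph{stability}: almost surely, every iterate lies in a small neighborhood of the unknown parameter. Recent Riemannian results on rates and inference likewise take convergence, localisation or moment bounds of the iterates as hypotheses~\cite{draca}\cite{guan}\cite{chang}.

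More is known in Euclidean space. The mean squared error of averaged stochastic gradient descent is bounded by the Cram\'er-Rao term plus $O(n^{-5/4})$~\cite{gadat}. For strongly convex problems, the ROOT-SGD algorithm lowers this remainder to $O(n^{-3/2})$~\cite{root}. For multimodal likelihoods, Gerber and Heine~\cite{gerber} obtain global convergence at the rate $n^{-1/2}$, up to a logarithmic factor. Maximum likelihood, however, has a remainder $O(n^{-2})$ in smooth models. In terms of deficiency~\cite{hl}, an excess risk of order $n^{-3/2}$ amounts to discarding about $n^{1/2}$ observations, whereas one of order $n^{-2}$ amounts to discarding a bounded number.

The present paper closes this gap for correctly specified smooth models, on any manifold and from any initial guess. Section \ref{sec:problem} describes the algorithm, and Section \ref{sec:props} states four results, of which the third is the main one.

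$\bullet$ Proposition \ref{prop:global} replaces stability by an identifiability condition on the model. It also lowers the fourth-moment assumption of~\cite{zs} to a second-moment one, and gives the exact constant in the mean-square rate.

$\bullet$ Proposition \ref{prop:log} identifies the next term of the risk. It shows that the gradient step of~\cite{zs} discards a number of observations of order $(\log n)^2$, unless the trace of the skewness tensor vanishes.

$\bullet$ Proposition \ref{prop:main} shows that a correction with fixed memory discards only a bounded number of observations, relative to maximum likelihood. This number can be made as small as desired.

$\bullet$ Proposition \ref{prop:lower} shows that the distance $O(1/n)$, between the corrected estimates and maximum likelihood, is in general the best that a fixed memory allows.

Several ingredients have precedents. Steering an efficient recursion with a rough consistent estimate goes back to Fabian~\cite{fabian}, and a reset rule like the one below appears in~\cite{gerber}. Linearisation in normal coordinates comes from~\cite{zs}\cite{flamm}. Recovering lost information from higher derivatives of the log-likelihood is an idea of Fisher~\cite{fisher}\cite{efron}. Polynomial summaries of past data are used in~\cite{huggins}, and quadratic ones in~\cite{schifano}\cite{luo}. For generalised linear models, \cite{luo} also states an $O(1/n)$ bound, in probability, on the distance to maximum likelihood. Higher-order tracking of a batch estimator is studied in~\cite{lisong}, when the score can be computed from a compressed statistic. No such structure is assumed here.

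Section \ref{sec:ecd} treats elliptically contoured distributions. The proofs occupy Section \ref{sec:proofs} and Appendices \ref{app:geo} and \ref{app:stat}. Appendix \ref{app:info} collects the required identities for the information metric.

\section{Problem statement}\label{sec:problem}
Let $\Theta$ be a smooth connected manifold of dimension $d$. For $\theta\in\Theta$, let $P_\theta$ have a positive density $p(x|\theta)$ with respect to a $\sigma$-finite measure $\mu$ on a sample space $X$. The log-likelihood $\ell(\theta,x)=\log p(x|\theta)$ is assumed $C^1$ in $\theta$, and the Fisher information is assumed to be a smooth Riemannian metric, not necessarily complete. The symbols $\langle\cdot,\cdot\rangle$, $\Vert\cdot\Vert$, $d(\cdot,\cdot)$, $\nabla$ and $\Exp$ refer to this metric. The score is $u(\theta,x)=\nabla\ell(\theta,x)$.

The observations $x_1,x_2,\ldots$ are i.i.d.\ with distribution $P_{\theta^*}$, and $\ell_n$ denotes the function $\ell(\cdot,x_n)$. The efficient algorithm of~\cite{zs} is
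\begin{equation}\label{eq:plain}
\theta_n=\Exp_{\theta_{n-1}}\big(n^{-1}u(\theta_{n-1},x_n)\big)
\end{equation}
The aim is to modify it so that it finds $\theta^*$ from any $\theta_0$, and competes with maximum likelihood at order $n^{-2}$. The number of stored quantities must not grow with $n$, and no final sample size is known in advance. The modification has three parts.

\medskip\noindent\textit{Search}\,: fix a sequence of candidates $z_1,z_2,\ldots$ in $\Theta$ such that
\begin{equation}\label{eq:net}
d(z_i,\theta_0)\le i\qquad\text{and}\qquad \min_{i\le l}d(z_i,\theta)=O(l^{-1/d})\ \text{ for each }\theta\in\Theta
\end{equation}
Such sequences always exist (Appendix \ref{app:geo}). Divide the observations into consecutive epochs $j=1,2,\ldots$, where epoch $j$ consists of $2^j$ blocks of $2^j$ observations. Over block $i$, average the values $\ell(z_i,x_n)$, each clipped to $[-2^{j/4},2^{j/4}]$. The first candidate with the largest average wins the epoch. Let $c_n$ be the winner of the last epoch completed by time $n$, or $\theta_0$ if there is none.

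\medskip\noindent\textit{Safeguarded step}\,: put $\Step_\theta(v)=\Exp_\theta(v)$ if $\Vert v\Vert\le1$ and this point is defined, and $\Step_\theta(v)=\theta$ otherwise. With $r_n=1/\log(n+2)$, replace (\ref{eq:plain}) by
\begin{equation}\label{eq:algo}
\theta'_n=\Step_{\theta_{n-1}}\big(n^{-1}u(\theta_{n-1},x_n)\big)\qquad\quad
\theta_n=\begin{cases}\theta'_n&\text{if }d(\theta'_n,c_n)\le r_n\\ c_n&\text{otherwise}\end{cases}
\end{equation}
The second case is called a reset. Unless stated otherwise, $\theta_n$ is given by (\ref{eq:algo}).

\medskip\noindent\textit{Correction}\,: fix integers $k\ge4$ and $N\ge0$, and suppose $\ell$ is $C^{k+1}$ in $\theta$. Let $\V$ be a finite-dimensional Euclidean space of smooth functions on $\Theta$, which realises every Taylor expansion of order $k$ at every point. For example, embed $\Theta$ in a Euclidean space, and take the restrictions of the polynomials of degree at most $k$. Let $J_\theta f$ be the element of $\V$ of least norm which agrees with $f$ to order $k$ at $\theta$. When $\Theta$ is open in $\R^d$ and $\V$ consists of these polynomials, $J_\theta f$ is just the Taylor polynomial. Set
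\begin{equation}\label{eq:Lambda}
\Lambda_n=\sum_{i\le \min(n,N)}\ell_i\;+\sum_{N<i\le n}f_i\,\one\{|f_i|\le i\}\qquad\quad f_i=J_{\theta_{i-1}}\ell_i
\end{equation}
The first sum is held by storing $N$ observations. The second is a single element of $\V$, updated by addition. The corrected estimate $\tau_n$ results from two gradient steps on $\Lambda_n$,
\begin{equation}\label{eq:tau}
\tau_n=\Phi_n(\Phi_n(\theta_n))\qquad\quad \Phi_n(\theta)=\Step_\theta\big(n^{-1}\nabla\Lambda_n(\theta)\big)
\end{equation}
It is not fed back into (\ref{eq:algo}). The simplest choice, $k=4$ and $N=0$, stores no observations.

\section{Main results}\label{sec:props}
Let $\Theta^*$ be a small closed normal ball around $\theta^*$, and $\eta=\eta(\theta)\in\R^d$ normal coordinates with origin at $\theta^*$. Tangent vectors at points of $\Theta^*$ are identified with their components. The symbol $\partial$ denotes differentiation in $\eta$, and $|\cdot|$ the Euclidean norm, or the operator norm of a multilinear map. Outside $\Theta^*$, put $\eta(\theta)=(d(\theta,\theta^*),0,\ldots,0)$, so that $|\eta(\theta)|=d(\theta,\theta^*)$ everywhere. Let
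$$H(\theta)=\int\Big(\sqrt{p(x|\theta)}-\sqrt{p(x|\theta^*)}\Big)^2\mu(dx)$$
The assumptions bear on the model alone.

\smallskip
\textbf{(a1)} $\inf\{H(\theta):d(\theta,\theta^*)\ge\varepsilon\}>0$ for each $\varepsilon>0$, and $E_{\theta^*}\ell(\theta^*,x)^2<\infty$.

\smallskip
\textbf{(a2)} as $\theta\to\theta^*$, $\;E_{\theta^*}u(\theta,x)=-\eta+o(|\eta|)$ and $E_{\theta^*}|u(\theta,x)-u(\theta^*,x)|^2\to0$.

\smallskip
\textbf{(a3)} $\ell$ is $C^{k+1}$ in $\theta$, and $M(x)=1+\max_{0\le j\le k+1}\sup_{\theta\in\Theta^*}|\partial^j\ell(\theta,x)|$ satisfies
$$\int M(x)^q\sup_{\theta\in\Theta^*}p(x|\theta)\,\mu(dx)<\infty\qquad\text{for all }q\ge1$$
Assumption (a3) implies (a2), by Appendix \ref{app:info}. Under (a3), shrink $\Theta^*$ until its radius $\rho^*$ satisfies $\rho^*(1+E_{\theta^*}M)\le1/4$, and let $\hat\theta_n$ be a measurable maximiser of $L_n=\ell_1+\cdots+\ell_n$ over $\Theta^*$. This benchmark uses all the data, and knows the neighborhood $\Theta^*$. It is a global maximum-likelihood estimate whenever one lies in $\Theta^*$. Finally, let
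\begin{equation}\label{eq:b}
s_i=u(\theta^*,x_i)\qquad S_n=s_1+\cdots+s_n\qquad b=\tfrac14\,\E\big[\Vert s_1\Vert^2s_1\big]
\end{equation}
The first three propositions hold for every initial guess $\theta_0$.

\begin{proposition}[efficiency without stability]\label{prop:global}
Under (a1) and (a2),\\
\textbf{\emph{(i)}} $d^2(\theta_n,\theta^*)=o(n^{-a})$ almost surely, for each $a\in(0,1)$.\\
\textbf{\emph{(ii)}} $n^{1/2}\eta(\theta_n)-n^{-1/2}S_n\to0$ in probability. Hence $n^{1/2}\eta(\theta_n)$ converges in distribution to $N_d(0,I)$, and the $\theta_n$ are asymptotically efficient.\\
\textbf{\emph{(iii)}} $\lim n\,\E\,d^2(\theta_n,\theta^*)=d$.
\end{proposition}

\begin{proposition}[logarithmic loss of the gradient step]\label{prop:log}
Under (a1) and (a3),
\begin{equation}\label{eq:log}
\E\,d^2(\theta_n,\theta^*)=\frac dn+\Vert b\Vert^2\,\frac{(\log n)^2}{n^2}+O\Big(\frac{\log n}{n^2}\Big)
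\end{equation}
Moreover, $n\,d(\theta_n,\hat\theta_n)/\log n\to\Vert b\Vert$ in $L^q$, for each $q\ge1$.
\end{proposition}

\begin{proposition}[second-order accuracy]\label{prop:main}
Under (a1) and (a3), there are constants $C$ and $C_q$ such that, for all $n\ge2$, $N\ge0$ and $q\ge1$,
\begin{subequations}
\begin{align}
\Big|\,\E\,d^2(\tau_n,\theta^*)-\frac dn\,\Big|&\le\frac C{n^2}\label{eq:main1}\\
\big(\E\,d^{\,q}(\tau_n,\hat\theta_n)\big)^{1/q}&\le\frac{C_q}n\Big((N+1)^{(2-k)/2}+n^{-1/2}\Big)\label{eq:main2}\\
\big|\,\E\,d^2(\tau_n,\theta^*)-\E\,d^2(\hat\theta_n,\theta^*)\big|&\le\frac C{n^2}\Big((N+1)^{(3-k)/2}+n^{-1/2}\log n\Big)\label{eq:main3}
\end{align}
\end{subequations}
\end{proposition}

For the last proposition, consider any recursive estimator $\tilde\theta_n=\Psi_n(Z_n)$, with state $Z_n=F_n(Z_{n-1},x_n)$. Here $Z_0$ is deterministic, and $F_n$, $\Psi_n$ are measurable maps which do not depend on $\theta^*$.

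\begin{proposition}[limit of fixed memory]\label{prop:lower}
\textbf{\emph{(i)}} Under (a3), for each integer $t\ge1$,
\begin{equation}\label{eq:lower}
\liminf_{n\to\infty}\,n^2\,\E\,d^2(\tilde\theta_n,\hat\theta_n)\ \ge\ \E\,\big|S_t-\E[S_t|Z_t]\big|^2
\end{equation}
\textbf{\emph{(ii)}} Let $X$ be open and connected in $\R^m$, let $\mu$ be Lebesgue measure, and let $\ell$ be $C^2$ on $\Theta\times X$. Suppose that the state lies in $\R^\kappa$, and that $Z_{\kappa+1}$ is a $C^1$ function of $(x_1,\ldots,x_{\kappa+1})$ on a dense open set. Let $\Theta_0$ be the set of true parameters at which (a3) holds and the left-hand side of (\ref{eq:lower}) is zero. Then the functions $x\mapsto\langle u(\theta,x),v\rangle$, for $\theta\in\Theta_0$ and $v\in T_\theta\Theta$, span a space of dimension at most $\kappa$, modulo constants.
\end{proposition}

\begin{remark}
Assumption (a2) follows from the hypotheses of~\cite[Proposition 3.5(iii)]{zs}. Its first part is their linearisation of the mean field. Its second part follows from their fourth-moment bound, by uniform integrability. Assumption (a1) takes the place of stability, and allows the Kullback-Leibler divergence to have any number of local minima. It even allows this divergence to be infinite away from $\theta^*$, which is why risk is measured here by distance only.
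\end{remark}

\begin{remark}
Stability cannot simply be dropped for the unmodified algorithm (\ref{eq:plain}). Take $P_\theta=N(0,\theta)$ and $\theta_0=\theta^*=1$. Then $y_n=\log\theta_n$ satisfies $y_n=y_{n-1}+(x_n^2e^{-y_{n-1}}-1)/n$, so $y_n\ge x_1^2-1-\log n$. Since $d^2(\theta_n,\theta^*)=y_n^2/2$,
$$\E\,d^2(\theta_n,\theta^*)\ge\tfrac12\,\mathbb P(x_1^2\ge2+\log n)\ge c\,(n\log n)^{-1/2}$$
for some $c>0$ and all $n\ge2$. The rate $O(1/n)$ therefore fails, even when starting from the truth.
\end{remark}

\begin{remark}
The gain over~\cite{root} has a price. That work allows general losses, uses only gradients, and describes its rate as sharp under a Lipschitz condition on the Hessian. Proposition \ref{prop:main} needs no convexity, but uses a correctly specified model, more derivatives and more moments. It also stores $\dim\V\ge\binom{d+4}4$ numbers. Its constants depend on the model, on $\theta^*$, and on the choice of $\theta_0$, $(z_i)$, $k$ and $\V$. The search may make them very large in high dimension. However, the proofs apply to any adapted sequence $c_n$ which satisfies $d(c_n,\theta_0)\le n$ and the conclusion of Lemma \ref{lem:search}.
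\end{remark}

\section{Application\,: elliptically contoured distributions}\label{sec:ecd}
As in~\cite{zs}, let $\Theta$ be the set of $m\times m$ positive definite matrices, so $d=m(m+1)/2$, and let
$$p(x|\theta)\propto(\det\theta)^{-1/2}\exp h(x^\dagger\theta^{-1}x)\qquad x\in\R^m$$
where $^\dagger$ is the transpose. Two families are considered. The Kotz family has $h(t)=-t^\sigma/2$ with $\sigma>0$, and the Student family has $h(t)=-\frac{\nu+m}2\log(1+t/\nu)$ with $\nu>0$.

Both satisfy (a3) at every $\theta^*$. In the first, $M(x)\le C(1+|x|^{2\sigma})$ and $p(x|\theta)\le Ce^{-c|x|^{2\sigma}}$ on $\Theta^*$. In the second, $M(x)\le C\log(2+|x|)$ and $p(x|\theta)\le C(1+|x|)^{-\nu-m}$. Both also satisfy (a1). Indeed, for $e\in\R^m$, the law of $e^\dagger x$ under $P_\theta$ is a fixed nondegenerate law, scaled by $(e^\dagger\theta e)^{1/2}$. So $H(\theta)\to0$ forces $e^\dagger\theta e\to e^\dagger\theta^*e$ for every $e$, which means $\theta\to\theta^*$. Propositions \ref{prop:global} to \ref{prop:main} thus apply with no further condition.

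\medskip\noindent\textit{The loss in the Kotz family}\,: by affine invariance, $\Vert b\Vert$ may be computed at $\theta^*=I$. Put $\omega=x/|x|$ and $Y=\sigma|x|^{2\sigma}/2$. These are independent, $\omega$ is uniform on the sphere, and $Y/\sigma$ has a gamma distribution with shape $m/(2\sigma)$. The first three cumulants of $Y$ are therefore $m/2$, $\sigma m/2$ and $\sigma^2m$. For a symmetric matrix $U$,
$$\langle u(I,x),U\rangle=Y\,\omega^\dagger U\omega-\tfrac12\mathrm{tr}\,U$$
Thus $\Vert I\Vert^2=\sigma m/2$, and $I$ is orthogonal to the traceless matrices. By rotation invariance, the traceless part of $u(I,x)$ has squared norm proportional to $Y^2$, and this squared norm has mean $d-1$. Hence
$$\Vert u(I,x)\Vert^2=\frac{(Y-m/2)^2}{\sigma m/2}+(d-1)\frac{Y^2}{\E Y^2}$$
Multiplying by $Y-m/2$ and taking expectations gives $4\langle b,I\rangle=2\sigma+2\sigma(d-1)=2\sigma d$. Rotation invariance also makes $b$ a multiple of $I$, so
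\begin{equation}
\Vert b\Vert^2=\frac{\sigma d^2}{2m}
\end{equation}
For the values $\sigma=4$ and $m=7$ simulated in~\cite{zs}, the risk of $\theta_n$ is $28/n+224(\log n)^2/n^2+O(\log n/n^2)$. Asymptotically, this amounts to discarding $8(\log n)^2$ observations. The risk of $\tau_n$ is $28/n+O(n^{-2})$.

\medskip\noindent\textit{Optimality in the Student family}\,: here
$$\langle u(\theta,x),\theta\rangle=\frac\nu2-\frac{\nu(\nu+m)}{2(\nu+x^\dagger\theta^{-1}x)}$$
For finitely many distinct $\theta$, these functions are linearly independent modulo constants, because their restrictions to a generic line through the origin have distinct poles. So $\Theta_0$ has at most $\kappa$ points, for any recursion covered by Proposition \ref{prop:lower}(ii). The algorithm of Section \ref{sec:problem} is one such recursion. At any fixed time, its state is built from smooth maps and finitely many comparisons of continuous functions, and each comparison has a locally constant outcome on a dense open set. Consequently, for all but finitely many $\theta^*$, the order $1/n$ in (\ref{eq:main2}) is exact in mean square.

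\section{Proofs of main results}\label{sec:proofs}
Let $\X_n$ be the $\sigma$-field of $x_1,\ldots,x_n$. Write $\eta_n=\eta(\theta_n)$, $\hat\eta_n=\eta(\hat\theta_n)$, $u_n=u(\theta_{n-1},x_n)$ and $M_n=M(x_n)$. The $s_i$ are centred by (a2), and have covariance $I$ by the definition of the information metric. By construction, $d(\theta_n,c_n)\le r_n$ and $d(c_n,\theta_0)\le n$, so $|\eta_n|\le Cn$ for $n\ge1$.

Constants never depend on $n$ or $N$. The notation $Y_n=O_L(a_n)$ means that $\Vert Y_n\Vert_{L^q}\le C_q\,a_n$ for every finite $q$. In such bounds, $\log1$ is read as $1$. By H\"older's inequality, these bounds can be multiplied. Events $B_n$ are called \emph{negligible} if $\mathbb P(B_n)=O(n^{-q})$ for every $q$. Two rules will be used without comment. If $Y_n=O_L(n^{-a})$ with $a>0$, the events $\{|Y_n|>n^{-a/2}\}$ are negligible. If $Y_n=O_L(n^a)$ and the $B_n$ are negligible, then $Y_n\one_{B_n}=O_L(n^{-q})$ for every $q$. Thus, expansions of variables with polynomially bounded moments need only be checked outside negligible events.

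Three classical facts are needed.

$\bullet$ Chung's lemma~\cite{chung}\,: if $0\le a_n\le(1-c/n)a_{n-1}+c'n^{-q-1}$ for large $n$, with $c>q>0$ and $c'>0$, then $\limsup n^qa_n\le c'/(c-q)$.

$\bullet$ The Robbins-Siegmund theorem~\cite{rs}\,: if $Y_n\ge0$ is adapted and integrable, and $\E[Y_n|\X_{n-1}]\le Y_{n-1}+Y'_n$ with $Y'_n\ge0$ and $\sum\E Y'_n<\infty$, then $Y_n$ converges almost surely to a finite limit.

$\bullet$ Burkholder's inequality~\cite{hh}, combined with Minkowski's\,: for martingale differences $Y_i$ and $q\ge2$,
\begin{equation}\label{eq:burk}
\Big\Vert\sum Y_i\Big\Vert_{L^q}^2\le C_q\sum\Vert Y_i\Vert_{L^q}^2
\end{equation}

\subsection{Proof of Proposition \ref{prop:global}}
The next two lemmas are proved in Appendices \ref{app:geo} and \ref{app:stat}, respectively.

\begin{lemma}\label{lem:geo}
There are $\rho>0$ and $C$ such that, for $|\eta|=|\eta(\theta)|\le\rho$ and $v\in T_\theta\Theta$,
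\begin{subequations}
\begin{align}
|\eta(\Step_\theta(v))-\eta-v|&\le C(|\eta|+|v|)\,|v|^2&&\text{if }|v|\le\rho\label{eq:geo1}\\
d^2(\Step_\theta(v),\theta^*)&\le|\eta+v|^2+C|v|^2\min(1,|\eta|+|v|)&&\text{for all }v\label{eq:geo2}
\end{align}
Moreover, if $\theta$ and $\theta'$ lie within $\varepsilon\le\rho$ of $\theta^*$, then
\begin{equation}\label{eq:geo3}
(1+C\varepsilon^2)^{-1}d(\theta,\theta')\le|\eta(\theta)-\eta(\theta')|\le(1+C\varepsilon^2)\,d(\theta,\theta')
\end{equation}
\end{subequations}
\end{lemma}

\begin{lemma}\label{lem:search}
Let $G_n=\{d(c_n,\theta^*)\le r_n/4\}$. Under (a1) and (a2), the complements of the $G_n$ are negligible.
\end{lemma}

\noindent\textit{A drift inequality}\,: on $G_n$, a reset can only reduce the distance to $\theta^*$, since it occurs only when $d(\theta'_n,\theta^*)>3r_n/4$. On $G_{n-1}$, one has $|\eta_{n-1}|\le2r_{n-1}$, which tends to zero. So, for large $n$, (\ref{eq:geo2}) gives
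\begin{equation}\label{eq:drift0}
|\eta_n|^2\le\one_{G_{n-1}}\Big[\Big|\eta_{n-1}+\frac{u_n}n\Big|^2+C\,\frac{|u_n|^2}{n^2}\min\Big(1,|\eta_{n-1}|+\frac{|u_n|}n\Big)\Big]+\pi_n
\end{equation}
where $\pi_n$ is zero on $G_{n-1}\cap G_n$, and equals $Cn^2$ elsewhere. By the $L^2$ continuity in (a2), as $\theta\to\theta^*$ and $n\to\infty$,
$$E_{\theta^*}|u(\theta,x)|^2\to d\qquad\quad E_{\theta^*}\big[|u(\theta,x)|^2\min(1,|\eta|+|u(\theta,x)|/n)\big]\to0$$
Together with the first part of (a2), this yields
\begin{equation}\label{eq:drift}
\E\big[|\eta_n|^2\,\big|\,\X_{n-1}\big]\le\Big(1-\frac{2-o(1)}n\Big)|\eta_{n-1}|^2+\frac{d+o(1)}{n^2}+\E[\pi_n|\X_{n-1}]
\end{equation}
where the $o(1)$ terms are deterministic. Lemma \ref{lem:search} and Chung's lemma now imply
\begin{equation}\label{eq:limsup}
\limsup n\,\E|\eta_n|^2\le d
\end{equation}

\noindent\textit{Proof of} (i)\,: by (\ref{eq:drift}), the Robbins-Siegmund theorem applies to $Y_n=n^a|\eta_n|^2$, with $Y'_n=Cn^{a-2}+n^a\,\E[\pi_n|\X_{n-1}]$. So $n^a|\eta_n|^2$ is almost surely bounded, for each $a<1$. Using a slightly larger exponent gives (i).\done

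\smallskip\noindent\textit{Proof of} (ii)\,: for large $i$, $\mathbb P(G_{i-1}\cap\{|u_i|>i^{3/4}\})\le Ci^{-3/2}$. By Borel-Cantelli and (i), almost surely, for all large $i$, the events $G_{i-1}$ and $G_i$ occur, $|u_i|\le i^{3/4}$, and $|\eta_{i-1}|\le i^{-1/4}$. Then $d(\theta'_i,\theta^*)\le Ci^{-1/4}$, so there are only finitely many resets. Put $\bar u_i=E_{\theta^*}u(\theta_{i-1},x)$. By (\ref{eq:geo1}), almost surely, for all large $i$,
$$i\eta_i-(i-1)\eta_{i-1}-s_i=\one_{G_{i-1}}\Big[(\eta_{i-1}+\bar u_i)+(u_i-\bar u_i-s_i)+O(|u_i|^2/i)\Big]$$
Consider the three terms on the right, each with its indicator. The first has $L^1$ norm $o(i^{-1/2})$, by (a2) and (\ref{eq:limsup}). The second is a martingale difference with $L^2$ norm $o(1)$. The third has $L^1$ norm $O(1/i)$. Their sum up to $n$ is therefore $o(n^{1/2})$ in $L^1$. The finitely many exceptional indices contribute an almost surely bounded amount. Since the left-hand sides sum to $n\eta_n-S_n$, the central limit theorem for $S_n$ completes the proof.\done

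\smallskip\noindent\textit{Proof of} (iii)\,: by (ii) and Fatou's lemma, $\liminf n\,\E|\eta_n|^2\ge d$. The reverse bound is (\ref{eq:limsup}).\done

\subsection{Proof of Proposition \ref{prop:log}}
Let $T_{\alpha\beta\gamma}=\E[s_1^\alpha s_1^\beta s_1^\gamma]$ be the skewness tensor. With summation over repeated Greek indices, define vectors $T(y,y')^\alpha=T_{\alpha\beta\gamma}y^\beta y'^\gamma$ and $T[Q]^\alpha=T_{\alpha\beta\gamma}Q_{\beta\gamma}$. Then $T[I]=4b$. Put $A_i=\partial^2\ell_i(\theta^*)+I$ and $\mathcal A_n=A_1+\cdots+A_n$. Appendix \ref{app:info} shows that
\begin{equation}\label{eq:bartlett}
\E A_i=0\qquad\quad\E\big[(A_i)_{\alpha\beta}\,s_i^\gamma\big]=-\tfrac12T_{\alpha\beta\gamma}\qquad\quad\E\,\partial^3\ell_i(\theta^*)=\tfrac12T
\end{equation}
The following form of the classical maximum-likelihood expansion is proved in Appendix \ref{app:stat}.

\begin{lemma}\label{lem:mle}
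Under (a3), $\partial L_n(\hat\theta_n)=0$ outside negligible events, and
\begin{equation}\label{eq:mle}
n\hat\eta_n=S_n+n^{-1}\big(\mathcal A_nS_n+\tfrac14T(S_n,S_n)\big)+O_L(n^{-1/2})
\end{equation}
Consequently, $n\hat\eta_n=S_n+O_L(1)$ and $\E|\hat\eta_n|^2=d/n+O(n^{-2})$.
\end{lemma}

\noindent\textit{Moments}\,: the first claim is that $\eta_n=O_L(n^{-1/2})$. Replace the minimum in (\ref{eq:drift0}) by $1$, and raise the bracket to an integer power $q\ge1$. The result is $|\eta_{n-1}|^{2q}+(2q/n)|\eta_{n-1}|^{2q-2}\,\eta_{n-1}\cdot u_n$, plus terms bounded by $C|\eta_{n-1}|^{2q-j}(M_n/n)^j$ with $2\le j\le2q$. Each factor $|\eta_{n-1}|^{2q-j}n^{-j}$ is at most $n^{-2}|\eta_{n-1}|^{2q-2}+n^{-2q}$. Hence, by (a2) and Lemma \ref{lem:search}, for large $n$,
$$\E|\eta_n|^{2q}\le\Big(1-\frac{3q}{2n}\Big)\E|\eta_{n-1}|^{2q}+Cn^{-2}\,\E|\eta_{n-1}|^{2q-2}+Cn^{-2q}$$
Induction on $q$ and Chung's lemma give $\E|\eta_n|^{2q}=O(n^{-q})$, as claimed. It follows that $d(\theta'_n,\theta^*)=O_L(n^{-1/2})$, so that resets are negligible events.

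\smallskip\noindent\textit{Expansion of one step}\,: the matrix $g$ of the metric satisfies $g^{-1}(\eta)=I+O(|\eta|^2)$, and $u=g^{-1}\partial\ell$. Taylor's formula on $\Theta^*$ gives
\begin{gather*}
\eta+u(\theta,x_i)-s_i=A_i\eta+\tfrac14T(\eta,\eta)+w_i(\eta)+O(M_i|\eta|^3)\\
w_i(\eta)=\tfrac12\big(\partial^3\ell_i(\theta^*)-\tfrac12T\big)(\eta,\eta)+(g^{-1}(\eta)-I)s_i
\end{gather*}
By (\ref{eq:bartlett}), $w_i(\eta)$ is centred. So $w_i=w_i(\eta_{i-1})\one\{\theta_{i-1}\in\Theta^*\}$ is a martingale difference, of size $O_L(1/i)$. Since resets are negligible, (\ref{eq:geo1}) yields
\begin{equation}\label{eq:Delta}
\Delta_i:=i\eta_i-(i-1)\eta_{i-1}-s_i=A_i\eta_{i-1}+\tfrac14T(\eta_{i-1},\eta_{i-1})+w_i+O_L(i^{-3/2})
\end{equation}

\noindent\textit{Summation}\,: let $R_n=n\eta_n-S_n=\sum_{i\le n}\Delta_i$. By (\ref{eq:burk}) and (\ref{eq:Delta}), $R_n=O_L(\log n)$. The matrices $Q_j=S_jS_j^\dagger-jI$ form a centred martingale, with increments $O_L(j^{1/2})$. Substituting $\eta_j=(S_j+R_j)/j$,
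$$\tfrac14T(\eta_j,\eta_j)=\frac bj+\frac{T[Q_j]}{4j^2}+O_L(j^{-3/2}\log j)$$
Insert this in (\ref{eq:Delta}), write each $Q_j$ as the sum of its increments, and exchange the order of summation. This gives
\begin{equation}\label{eq:R}
R_n=b\log n+\sum_{i=1}^n\zeta_{i,n}+O_L(1)\qquad\quad
\zeta_{i,n}=A_i\eta_{i-1}+w_i+T[Q_i-Q_{i-1}]\sum_{j=i}^{n-1}\frac1{4j^2}
\end{equation}
For each $n$, the $\zeta_{i,n}$ are martingale differences, and they are $O_L(i^{-1/2})$ uniformly in $n$. Their sum is thus centred and $O_L(\sqrt{\log n})$. With Lemma \ref{lem:mle}, this shows that $n(\eta_n-\hat\eta_n)=b\log n+O_L(\sqrt{\log n})$. By (\ref{eq:geo3}), the second assertion of the proposition follows. Equation (\ref{eq:R}) also implies
\begin{equation}\label{eq:R2}
\E|R_n|^2=|b|^2(\log n)^2+O(\log n)\qquad\quad\E\big[T[Q_n]\cdot R_n\big]=O(n)
\end{equation}
For the second estimate, note that $\E Q_n=0$ and $Q_n=O_L(n)$. Moreover, by orthogonality of martingale differences, $\zeta_{i,n}$ pairs only with $Q_i-Q_{i-1}$, and each such pair contributes $O(1)$.

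\smallskip\noindent\textit{The cross term}\,: since $\Delta_i$ is $\X_i$-measurable, $\E[S_n\cdot R_n]=\sum_{i\le n}\E[S_i\cdot\Delta_i]$. Let $i=j+1\ge2$, and split $S_i=s_i+S_j$. By (\ref{eq:Delta}) and (\ref{eq:bartlett}),
\begin{equation}\label{eq:cross1}
\E[s_i\cdot\Delta_i]=\E[A_is_i]\cdot\E\eta_j+O(1/j)=-2\,b\cdot\E\eta_j+O(1/j)
\end{equation}
The martingale differences in (\ref{eq:Delta}) are orthogonal to $S_j$, so
$$\E[S_j\cdot\Delta_i]=\frac1{4j^2}\,\E\big[S_j\cdot T(S_j,S_j)+2R_j\cdot T(S_j,S_j)+S_j\cdot T(R_j,R_j)\big]+O(1/j)$$
Third moments of sums of $j$ centred i.i.d.\ variables are $O(j)$, which bounds the first expectation. The third is $O(j^{1/2}(\log j)^2)$. Since $T(S_j,S_j)=4jb+T[Q_j]$, the second is $8j\,b\cdot\E R_j+O(j)$, by (\ref{eq:R2}). As $\E R_j=j\,\E\eta_j$,
\begin{equation}\label{eq:cross2}
\E[S_j\cdot\Delta_i]=2\,b\cdot\E\eta_j+O(1/j)
\end{equation}

\noindent\textit{Conclusion}\,: the leading terms of (\ref{eq:cross1}) and (\ref{eq:cross2}) cancel, so $\E[S_n\cdot R_n]=O(\log n)$. Now (\ref{eq:log}) follows from (\ref{eq:R2}), because $n^2\,\E|\eta_n|^2=nd+2\,\E[S_n\cdot R_n]+\E|R_n|^2$.\done

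\subsection{Proof of Proposition \ref{prop:main}}
Regard functions on $\Theta^*$ as functions of $\eta$. Let $e_i=f_i\one\{|f_i|\le i\}-\ell_i$ be the error made in storing observation $i$, and put
$$\mathcal E_n=\Lambda_n-L_n=\sum_{N<i\le n}e_i\qquad\quad W_n=\partial\mathcal E_n(0)\qquad\quad\delta=(N+1)^{(3-k)/2}$$
The plan is to show that $\eta(\tau_n)-\hat\eta_n$ is essentially $W_n/n$, and that $W_n$ has bounded covariance with $S_n$.

\smallskip\noindent\textit{The storage error}\,: for $\theta\in\Theta^*$, the linear map which sends an element of $\V$ to its derivatives of order at most $k$ at $\theta$ is onto, and depends continuously on $\theta$. Its pseudo-inverse is therefore bounded on $\Theta^*$. So $|f_i|\le CM_i$ when $\theta_{i-1}\in\Theta^*$, and the events $B_i=\{\theta_{i-1}\notin\Theta^*\}\cup\{|f_i|>i\}$ are negligible. Outside $B_i$, the function $e_i$ vanishes to order $k$ at $\eta_{i-1}$, and $|\partial^{k+1}e_i|\le CM_i$ on $\Theta^*$. On $B_i$, its derivatives are bounded by $C(i+M_i)$. Hence, on $\Theta^*$,
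\begin{equation}\label{eq:ei}
|\partial^je_i(\eta)|\le CM_i\,|\eta-\eta_{i-1}|^{k+1-j}+C(i+M_i)\one_{B_i}\qquad j=1,2
\end{equation}
In particular, $\partial e_i(0)=O_L(i^{-k/2})$. This vector is $\X_i$-measurable, so it is orthogonal to $S_n-S_i$. Since $k\ge4$,
\begin{subequations}
\begin{gather}
W_n=O_L\big((N+1)^{(2-k)/2}\big)=O_L(\delta)\label{eq:W1}\\
\big|\E[S_n\cdot W_n]\big|\le\sum_{N<i\le n}\big|\E[S_i\cdot\partial e_i(0)]\big|\le C\sum_{i>N}i^{(1-k)/2}\le C\delta\label{eq:W2}
\end{gather}
\end{subequations}
Next, let $y_n=O_L(n^{-1/2})$ be any random vectors, and work on the event $|y_n|\le\rho^*$. For $i\le n$, one has $|y_n|+|\eta_{i-1}|=O_L(i^{-1/2})$. By (\ref{eq:ei}), the supremum of $|\partial^2e_i|$ over the segment $[0,y_n]$ is $O_L(i^{(1-k)/2})$. Summing over $i$,
\begin{equation}\label{eq:En}
\partial\mathcal E_n(y_n)=W_n+O_L(\delta n^{-1/2})
\end{equation}

\noindent\textit{One correction step}\,: let $a_n$ be numbers with $C^{-1}(\delta/n+n^{-2})\le a_n\le Cn^{-1/2}$. For any random points $\xi_n$ of $\Theta$, the claim is that
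\begin{equation}\label{eq:contract}
\eta(\xi_n)-\hat\eta_n=O_L(a_n)\quad\Longrightarrow\quad\eta(\Phi_n(\xi_n))-\hat\eta_n=\frac{W_n}n+O_L(n^{-1/2}a_n)
\end{equation}
Put $y_n=\eta(\xi_n)$. Both $y_n$ and $\hat\eta_n$ are $O_L(n^{-1/2})$. Outside negligible events, they lie in the ball of radius $\rho$, and $\partial L_n(\hat\eta_n)=0$. Uniformly on the segment between them,
\begin{equation}\label{eq:hess}
|n^{-1}\partial^2L_n(\eta)+I|\le n^{-1}|\mathcal A_n|+|\eta|\,n^{-1}\sum_{i\le n}M_i
\end{equation}
is $O_L(n^{-1/2})$. Together with (\ref{eq:En}), this gives
$$n^{-1}\partial\Lambda_n(y_n)=-(y_n-\hat\eta_n)+\frac{W_n}n+O_L(n^{-1/2}a_n)$$
By (\ref{eq:W1}), this vector is $O_L(a_n)$. Multiplying it by $g^{-1}(y_n)$, to obtain $n^{-1}\nabla\Lambda_n(\xi_n)$, changes it by $O_L(a_n/n)$. The error in (\ref{eq:geo1}) is then $O_L(n^{-1/2}a_n^2)$. This proves (\ref{eq:contract}) outside negligible events. That suffices, since $\Phi_n$ moves no point further than distance $1$.

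\smallskip\noindent\textit{Two correction steps}\,: the previous subsection showed that $\eta_n-\hat\eta_n=O_L(n^{-1}\log n)$. Apply (\ref{eq:contract}) to $\xi_n=\theta_n$, with $a_n=n^{-1}\log n$. By (\ref{eq:W1}), it can then be applied to $\xi_n=\Phi_n(\theta_n)$, with $a_n=\delta/n+n^{-3/2}\log n$. The outcome is
\begin{equation}\label{eq:key}
U_n:=n\big(\eta(\tau_n)-\hat\eta_n\big)=W_n+O_L\big(\delta n^{-1/2}+n^{-1}\log n\big)
\end{equation}

\noindent\textit{Conclusion}\,: (\ref{eq:main2}) follows from (\ref{eq:key}), (\ref{eq:W1}) and (\ref{eq:geo3}). Since $n\hat\eta_n=S_n+O_L(1)$ and $S_n=O_L(n^{1/2})$, (\ref{eq:key}) also gives
$$n^2\,\E\big[|\eta(\tau_n)|^2-|\hat\eta_n|^2\big]=2\,\E[n\hat\eta_n\cdot U_n]+\E|U_n|^2=2\,\E[S_n\cdot W_n]+O\big(\delta+n^{-1/2}\log n\big)$$
With (\ref{eq:W2}), this is (\ref{eq:main3}). Finally, (\ref{eq:main1}) follows from (\ref{eq:main3}) and Lemma \ref{lem:mle}.\done

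\subsection{Proof of Proposition \ref{prop:lower}}
\textit{Proof of} (i)\,: fix $t$. Removing the first $t$ summands of $\mathcal A_n$ and $S_n$ changes the quadratic term of (\ref{eq:mle}) by $O_L(n^{-1/2})$. Therefore
$$n\hat\eta_n=S_t+Y_n+O_L(n^{-1/2})$$
where $Y_n$ depends only on $x_{t+1},\ldots,x_n$. Fix $0<\varepsilon\le\rho/2$. Put $y_n=\eta(\tilde\theta_n)$ if this has norm at most $2\varepsilon$, and $y_n=0$ otherwise. On the event $|\hat\eta_n|\le\varepsilon$,
$$|y_n-\hat\eta_n|\le(1+C\varepsilon^2)\,d(\tilde\theta_n,\hat\theta_n)$$
In the first case, this is (\ref{eq:geo3}). In the second, it holds because $d(\tilde\theta_n,\hat\theta_n)\ge\varepsilon$. The events $|\hat\eta_n|>\varepsilon$ are negligible, and $y_n-\hat\eta_n$ is bounded. Hence
$$(1+C\varepsilon^2)\,n\,\Vert d(\tilde\theta_n,\hat\theta_n)\Vert_{L^2}\ge\Vert S_t-(ny_n-Y_n)\Vert_{L^2}-o(1)$$
Now $ny_n-Y_n$ is a function of $(Z_t,x_{t+1},\ldots,x_n)$. By independence, the best $L^2$ approximation of $S_t$ by such a function is $\E[S_t|Z_t]$. Letting $n\to\infty$, and then $\varepsilon\to0$, gives (\ref{eq:lower}).\done

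\smallskip\noindent\textit{Proof of} (ii)\,: this uses the rank argument from the theory of sufficient statistics~\cite{dynkin}. Let $t=\kappa+1$, and suppose that $t$ of the functions in question, say $\phi_1,\ldots,\phi_t$, are linearly independent modulo constants. Define $\Xi:X^t\to\R^t$ by $\Xi_j=\sum_{i\le t}\phi_j(x_i)$. By (i), and the positivity of the densities, $\Xi$ is Lebesgue-almost everywhere equal to a measurable function of $Z_t$.

Since $X$ is connected, the differentials $d\phi_j$ are linearly independent functions on $X\times\R^m$. So there are $t$ pairs $(x_i,v_i)$ for which the matrix $(d\phi_j(x_i)v_i)$ is invertible. Thus $\Xi$ has rank $t$ on a nonempty open set. On a smaller nonempty open set, $Z_t$ is $C^1$ and has constant rank $r\le\kappa$. By the constant rank theorem, there is a box of $C^1$ coordinates in which $Z_t$ depends only on the first $r$ coordinates. By Fubini's theorem and continuity, the same is true of $\Xi$. Its rank is then at most $\kappa<t$, a contradiction.\done

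\appendix
\section{Proofs of geometric statements}\label{app:geo}
\subsection{Lemma \ref{lem:geo}}
In normal coordinates, $g=I+O(|\eta|^2)$, and the Christoffel symbols satisfy $|\Gamma(\eta)|\le C|\eta|$. Choose $\rho\le\min(1/2,\rho^*/4)$ so small that, for $|\eta|,|v|\le\rho$, one has $\Vert v\Vert\le1$ and the geodesic $y(t)=\eta(\Exp_\theta(tv))$ exists in $\Theta^*$ for $t\in[0,1]$. Its Riemannian speed is constant, so $|\dot y|\le C|v|$ and $|y|\le C(|\eta|+|v|)$. Integrating $\ddot y=-\Gamma(y)(\dot y,\dot y)$ twice gives (\ref{eq:geo1}).

For $|v|\le\rho$, (\ref{eq:geo2}) follows from (\ref{eq:geo1}) by squaring. For $|v|>\rho$, its left-hand side is at most $(|\eta|+\Vert v\Vert)^2\le C|v|^2$, while the minimum on the right is at least $\rho$.

For (\ref{eq:geo3}), Riemannian and Euclidean lengths agree up to a factor $1+C\varepsilon^2$ in the ball of radius $4\varepsilon$. This ball contains the coordinate segment from $\theta$ to $\theta'$, and every path between them of Riemannian length less than $3\varepsilon$. Since $d(\theta,\theta')\le2\varepsilon$, both inequalities follow.\done

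\subsection{Existence of the candidates}
Cover $\Theta$ by the images of countably many smooth maps $\varphi_a:[0,1]^d\to\Theta$, $a\ge1$. List the dyadic points $y_1,y_2,\ldots$ of the cube by increasing denominator. The first $l$ of them have covering radius $O(l^{-1/d})$, and this remains true if finitely many points are deleted from the list. For $i=2^{a-1}(2j-1)$, put $z_i=\varphi_a(y_j)$ if this point is within distance $i$ of $\theta_0$, and $z_i=\theta_0$ otherwise. For fixed $a$, the second case occurs finitely often, and $\varphi_a$ is Lipschitz. This gives (\ref{eq:net}).\done

\section{Proofs of statistical lemmas}\label{app:stat}
\subsection{Lemma \ref{lem:search}}
If $\eta\to0$ and $\eta/|\eta|\to e$, Fatou's lemma gives $\liminf H(\theta)/|\eta|^2\ge\frac14\E(e\cdot s_1)^2=\frac14$. Together with (a1), this shows that, for some $c>0$,
\begin{equation}\label{eq:H}
H(\theta)\ge c\,\min(1,d^2(\theta,\theta^*))\qquad\text{for all }\theta\in\Theta
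\end{equation}
Let $K\ge4$, and let $\bar\ell_K(\theta)$ be the $P_{\theta^*}$-mean of $\ell(\theta,x)$ clipped to $[-K,K]$. Write $\ell^*=\ell(\theta^*,x)$ and $\lambda=p(x|\theta)/p(x|\theta^*)$. Since $\log\lambda\le2(\sqrt\lambda-1)$ and $-2\le2(\sqrt\lambda-1)$,
$$\max(\ell(\theta,x),-K)\le\max(\ell^*,2-K)+2(\sqrt\lambda-1)$$
The last term has mean $-H(\theta)$, and $\ell^*$ is square-integrable. Therefore
\begin{subequations}
\begin{equation}\label{eq:up}
\bar\ell_K(\theta)\le E_{\theta^*}\ell^*+C/K-H(\theta)\qquad\text{for all }\theta\in\Theta
\end{equation}
In the other direction, clipping is $1$-Lipschitz, and $E_{\theta^*}\Vert u(\theta,x)\Vert$ is bounded near $\theta^*$ by (a2). Integrating along the geodesic from $\theta^*$,
\begin{equation}\label{eq:down}
\bar\ell_K(\theta)\ge E_{\theta^*}\ell^*-C/K-C\,d(\theta,\theta^*)\qquad\text{for $\theta$ near }\theta^*
\end{equation}
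\end{subequations}
Consider epoch $j$, for large $j$, so that $K=2^{j/4}$. By Hoeffding's inequality, all $2^j$ block averages are within $2^{-j/8}$ of their means $\bar\ell_K(z_i)$, except with probability at most $2^{j+1}\exp(-2^{j/4}/2)$. When they are, apply (\ref{eq:up}) to the winner $z$, and (\ref{eq:down}) to the candidate nearest to $\theta^*$. By (\ref{eq:net}),
$$H(z)\le C\big(2^{-j/8}+2^{-j/d}\big)$$
If $j$ is the last epoch completed by time $n$, then $4^j\le n<4^{j+2}$. So (\ref{eq:H}) gives $d(c_n,\theta^*)\le Cn^{-a}$ for some $a>0$, outside negligible events. For large $n$, this bound is less than $r_n/4$.\done

\subsection{Lemma \ref{lem:mle}}
By (\ref{eq:burk}), outside negligible events,
$$|\mathcal A_n|\le n/4\qquad\quad\sum_{i\le n}M_i\le n(1+E_{\theta^*}M)\qquad\quad|S_n|<n\rho^*/4$$
Inequality (\ref{eq:hess}) is valid throughout $\Theta^*$. With the choice of $\rho^*$, it gives $\partial^2L_n\le-\frac n2I$ there. Hence $0\le L_n(\hat\eta_n)-L_n(0)\le S_n\cdot\hat\eta_n-\frac n4|\hat\eta_n|^2$, so that $|\hat\eta_n|\le4|S_n|/n<\rho^*$. Thus the maximiser is interior, and $\hat\eta_n=O_L(n^{-1/2})$.

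By (\ref{eq:bartlett}), $\partial^3L_n(0)=\frac n2T+O_L(n^{1/2})$. Expanding the equation $\partial L_n(\hat\eta_n)=0$ therefore gives
$$n\hat\eta_n=S_n+\mathcal A_n\hat\eta_n+\tfrac n4T(\hat\eta_n,\hat\eta_n)+O_L(n^{-1/2})$$
This shows that $n\hat\eta_n=S_n+O_L(1)$, and substituting back gives (\ref{eq:mle}). Finally, square (\ref{eq:mle}) and take expectations. The product of $S_n$ with the quadratic term has mean $O(1)$, since third moments of centred i.i.d.\ sums are $O(n)$. All other terms, except $|S_n|^2$, are $O_L(1)$. Thus $n^2\,\E|\hat\eta_n|^2=nd+O(1)$.\done

\section{Background on the information metric}\label{app:info}
The identities (\ref{eq:bartlett}) are standard in information geometry~\cite{an}, and are derived here for completeness. Let Greek subscripts on $\ell$ denote partial derivatives. Assumption (a3) justifies differentiation under the integral sign in the interior of $\Theta^*$, so
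$$E_\theta\,\ell_\alpha=0\qquad\quad g_{\alpha\beta}=E_\theta[\ell_\alpha\ell_\beta]=-E_\theta\,\ell_{\alpha\beta}$$
At $\theta^*$, these give $\E s_i=0$ and $\E A_i=0$, and (a2) follows by Taylor's formula.

In normal coordinates, the first derivatives of $g$ vanish at $\theta^*$. Put $K_{\alpha\beta\gamma}=E_{\theta^*}[\ell_{\alpha\beta}\ell_\gamma]+\frac12T_{\alpha\beta\gamma}$. Differentiating the first expression for $g_{\alpha\beta}$ gives $K_{\alpha\gamma\beta}+K_{\beta\gamma\alpha}=0$. So $K$ is symmetric in its first two indices, and antisymmetric in its first and third. Such an array is zero, which is the second identity in (\ref{eq:bartlett}). Differentiating the second expression for $g_{\alpha\beta}$ gives $E_{\theta^*}\ell_{\alpha\beta\gamma}=-E_{\theta^*}[\ell_{\alpha\beta}\ell_\gamma]=\frac12T_{\alpha\beta\gamma}$, which is the third.

\end{document}
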